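\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\sn}{\mathbb{S}^N}
\newcommand{\KB}{\mathbb{K}^2_b}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}

\begin{document}

\title{Short Proofs of Willmore Energy Estimates for Klein Bottles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give short proofs of two estimates of Ni and Wang, with better constants. We show that every branched conformal immersion of the flat Klein bottle $\KB$ into $\rn$ has Willmore energy $\W\ge 79\pi^2b/(35b^2+10)$. In particular, $\W>6\pi$ for $0.34\le b\le 0.84$. We also show that every isometric immersion has $\W>2.136\pi^2$, and in fact $\W>2.146\pi^2$. Both results rest on one Cauchy--Schwarz estimate for the Fourier coefficients of a unit vector field.
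\end{abstract}

\maketitle

\section{Introduction}

The Willmore energy of a closed surface $\phi:M\to\rn$ with mean curvature vector $H$ is
\[
\W(\phi)=\int_M|H|^2\,\dd M .
\]
Willmore \cite{W} conjectured that tori in $\R^3$ satisfy $\W\ge2\pi^2$. Li and Yau \cite{LY} bounded $\W$ from below by the conformal area, which settled the question for certain conformal classes in all codimensions. More classes were covered by Montiel and Ros \cite{MR} (see also Bryant \cite{Br}). The conjecture in $\R^3$ is now a theorem of Marques and Neves \cite{MN}, and a recent preprint of Ni and Wang \cite{NW2} treats tori in any codimension.

For other topological types, Kusner \cite{K} conjectured that $\W>6\pi$ unless $M$ is a sphere or a projective plane. For Klein bottles, Hirsch and M\"ader-Baumdicker \cite{HM} proposed the sharp bound
\[
\W\ge6\pi\,\mathrm E\bigl(2\sqrt2/3\bigr)\approx6.682\pi,
\]
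where $\mathrm E$ is the complete elliptic integral of the second kind. This is the energy of Lawson's bipolar surface $\tilde\tau_{3,1}$, and they proved the bound in the conformal class of that surface.

Every Klein bottle is conformal to a flat one,
\[
\KB=\bigl(\C/(\Z+\mathrm ib\Z)\bigr)\big/\bigl(z\sim\bar z+\tfrac12\bigr),\qquad b>0.
\]
Ni and Wang \cite[Theorem 1.1]{NW1} proved that branched conformal immersions of $\KB$ have $\W>6\pi$ when $b_1<b<b_2$, where $b_1\approx0.350$ and $b_2\approx0.755$. They start from a Montiel--Ros type estimate, which reaches $6\pi$ on a smaller interval, and then bound its remainder from below through several further inequalities. In \cite{NW2} they announce a forthcoming proof of $\W>6\pi$ for all smoothly immersed Klein bottles; we make no use of it.

In this paper, we first replace the analysis of the remainder by a single inequality, Lemma \ref{lem-key}. It says that a unit vector field on the Klein bottle carries equal mass in the even and the odd modes of vertical frequency one, up to an error controlled by the higher frequencies. This allows a better choice of weights in the Montiel--Ros estimate, and gives the following theorem.

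\begin{theorem}\label{thm-conf}
Let $\phi:\KB\to\rn$ be a branched conformal immersion. Then
\[
\W(\phi)\ge\frac{79\pi^2b}{35b^2+10}.
\]
In particular, $\W(\phi)>6\pi$ for all $b\in[0.34,\,0.84]$, and hence for all $b\in(b_1,b_2)$.
\end{theorem}

The idea of exploiting a vanishing Fourier coefficient of frequency two is due to Ni and Wang. In \cite[Lemma A.1]{NW1} they apply it to a combination of the sphere condition and the conformality condition. In \cite[Lemma 3.1]{NW2} they apply it, with a Cauchy--Schwarz step like ours, to circle averages on a torus. The new point here is to keep the odd modes as main terms, with the sign given by the deck transformation, instead of placing them in the remainder.

We then turn to isometric immersions of $\KB$. Chen \cite{C} showed that these have $\W>2\pi^2$, and Ni and Wang \cite[Theorem 1.2]{NW1} raised the bound to $2.136\pi^2$. The same lemma, applied to a unit tangent field, gives slightly more. It also avoids their series summations and their study of the resulting transcendental functions.

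\begin{theorem}\label{thm-flat}
Let $\phi:\KB\to\rn$ be a smooth isometric immersion, with $b>0$ arbitrary. Then
\[
\W(\phi)>2.146\,\pi^2>6\pi\,\mathrm E\bigl(2\sqrt2/3\bigr).
\]
\end{theorem}

\medskip
\noindent{\bf Plan of the paper.} Section \ref{sec2} recalls the reduction of Li and Yau and proves the Fourier lemma. Theorem \ref{thm-conf} is proved in Section \ref{sec3}, and Theorem \ref{thm-flat} in Section \ref{sec4}.

\section{Balanced immersions and flat Klein bottles}\label{sec2}

\subsection{The reduction of Li-Yau}

By a branched conformal immersion we mean a smooth map which is a conformal immersion outside a finite set. We write $A(\psi)$ for the area of such a map $\psi$. The following lemma is classical. We recall the argument to show that branch points cause no trouble.

\begin{lemma}[\cite{He,LY}]\label{lem-LY}
Let $M$ be a closed Riemannian surface with area element $\dd M_0$, and let $\phi:M\to\rn$ be a branched conformal immersion. Then there is a branched conformal immersion $\psi:M\to\sn\subset\R^{N+1}$ with
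\[
\int_M\psi\,\dd M_0=0\qquad\text{and}\qquad A(\psi)\le\W(\phi).
\]
\end{lemma}

\begin{proof}
Hersch's lemma states that a finite measure on $\sn$ without atoms can be moved by a M\"obius transformation so that its centre of mass is $0$. The fibres of $\phi$ are countable, so $\phi_*(\dd M_0)$ has no atoms. Hence there is a conformal map $\Phi:\rn\to\sn$ such that $\psi=\Phi\circ\phi$ has mean zero.

We have $|\dd\psi|^2=e^{2w}|\dd\phi|^2$ with $w$ smooth on all of $M$. Let $\bar H$ be the mean curvature vector of $\psi$ in $\sn$. Away from the branch points, the Gauss equation and the conformal invariance of the trace-free second fundamental form give
\[
|H|^2\,\dd M_\phi=(1+|\bar H|^2)\,\dd M_\psi+\Delta_0w\,\dd M_0 .
\]
The last term integrates to zero, so $\W(\phi)\ge A(\psi)$.
\end{proof}

\subsection{Fourier expansion of unit vector fields}

Write $2\pi z=x+\mathrm ibt$ and dilate the metric by $2\pi$, which does not affect $\W$. Then $\KB$ is the quotient of $\T=(\R/2\pi\Z)^2$ by
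\[
\tau(x,t)=(x+\pi,-t),
\]
with metric $\dd x^2+b^2\dd t^2$ and area $2\pi^2b$. We identify maps on $\KB$ with their $\tau$-invariant lifts, and denote by $\av{\cdot}$ the mean value over $\T$.

Let $f:\T\to\R^d$ be a smooth map with $|f|\equiv1$ and $f\circ\tau=\varepsilon f$, where $\varepsilon=\pm1$. Its Fourier expansion satisfies
\begin{equation}\label{eq-sym}
f=\sum_{m,n\in\Z}f_{mn}\,e^{\mathrm i(mx+nt)},\qquad f_{m,-n}=\varepsilon(-1)^mf_{mn}.
\end{equation}
We sort the modes into four classes and set
\[
a_0=\sum_{n=0}|f_{mn}|^2,\quad
a_+=\sum_{\substack{|n|=1\\ m\ \mathrm{even}}}|f_{mn}|^2,\quad
a_-=\sum_{\substack{|n|=1\\ m\ \mathrm{odd}}}|f_{mn}|^2,\quad
r=\sum_{|n|\ge2}|f_{mn}|^2 .
\]
By Parseval's identity, $a_0+a_++a_-+r=1$.

\begin{lemma}\label{lem-key}
For every such $f$, we have $|a_+-a_-|\le2\sqrt{(1+a_0)\,r}$.
\end{lemma}

\begin{proof}
Since $|f|^2$ is constant, its coefficient of $e^{2\mathrm it}$ vanishes:
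\[
\sum_{m,n}f_{m,n+1}\cdot\overline{f_{m,n-1}}=0 .
\]
By \eqref{eq-sym}, the terms with $n=0$ add up to $\frac\varepsilon2(a_+-a_-)$, and the terms indexed by $(m,n)$ and $(m,-n)$ have the same modulus. The Cauchy--Schwarz inequality now gives
\[
\frac{|a_+-a_-|}2\le2\sum_{m\in\Z}\sum_{n\ge1}|f_{m,n+1}|\,|f_{m,n-1}|
\le2\sqrt{\frac r2}\,\sqrt{a_0+\frac{1-a_0}2}=\sqrt{(1+a_0)\,r}.\qedhere
\]
\end{proof}

\section{On the Willmore energy of conformal Klein bottles}\label{sec3}

In this section, we bound the area of a balanced immersion and deduce Theorem \ref{thm-conf}.

\begin{theorem}\label{thm-area}
Let $\psi:\KB\to\sn$ be a branched conformal immersion with $\av{\psi}=0$. Then
\[
A(\psi)\ge\frac{79\pi^2b}{35b^2+10}.
\]
\end{theorem}

\begin{proof}
Take $f=\psi$ and $\varepsilon=1$. We have $\psi_{00}=0$ by assumption, and $\psi_{m0}=0$ for odd $m$ by \eqref{eq-sym}. So the modes with $n=0$ have $|m|\ge2$, and on the four classes the weight $2m^2+7n^2$ is at least $8$, $7$, $9$ and $28$ respectively. Hence
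\[
\av{2|\psi_x|^2+7|\psi_t|^2}\ge8a_0+7a_++9a_-+28r=8-(a_+-a_-)+20r\ge\frac{79}{10},
\]
because $a_+-a_-\le2\sqrt{2r}\le20r+\frac1{10}$ by Lemma \ref{lem-key}. Conformality gives $|\psi_t|=b|\psi_x|$ and $A(\psi)=2\pi^2b\av{|\psi_x|^2}$. Therefore
\[
A(\psi)\ge\frac{2\pi^2b}{2+7b^2}\cdot\frac{79}{10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conf}]
The lower bound follows from Lemma \ref{lem-LY} and Theorem \ref{thm-area}. Since $79\pi/6>41.34$, it exceeds $6\pi$ whenever $35b^2+10\le41.34\,b$. This inequality holds at $b=0.34$ and at $b=0.84$, and so by convexity it holds in between.
\end{proof}

\begin{remark}~
\begin{enumerate}
\item The inclusion $(b_1,b_2)\subset[0.34,0.84]$ can be checked without the numerical values of $b_1$ and $b_2$. In \cite{NW1} these numbers are the positive solutions of
\[
\frac{b\,(8+2R_*(b))}{4b^2+1}=\frac6\pi,
\]
where $R_*(b)$ is $1024b^4$ divided by the sum of $3056b^4+828b^2$ and further positive terms. Thus $R_*<0.101$ for $b\le0.34$, and $R_*<0.336$ for all $b$. For $b\le0.34$ and for $b\ge0.84$, the left side is therefore less than $1.907<6/\pi$.
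\item Theorem \ref{thm-conf} gives $\W>2\pi^2$ for $0.384\le b\le0.745$. The corresponding range in \cite{NW1} is about $(0.408,0.648)$.
\item In the conformal class of $\tilde\tau_{3,1}$, where $b\approx0.537$, our bound is about $6.633\pi$. This is within one percent of the sharp value found in \cite{HM}.
\end{enumerate}
\end{remark}

\section{Estimates for isometric immersions}\label{sec4}

In this section, $\phi:\KB\to\rn$ is a smooth isometric immersion. Following \cite{LY,NW1}, we write its Willmore energy as $\frac14\int|\Delta_0\phi|^2$. We prove the following estimate.

\begin{theorem}\label{thm-iso}
Set $\beta=\min\{b,\sqrt{2/3}\}$. Then
\begin{equation}\label{eq-iso}
\frac{2}{\pi^2}\,\W(\phi)\ge b+3\beta+\frac1b+\frac8{17}\,b\,(2-3\beta^2).
\end{equation}
\end{theorem}

The proof treats the two unit tangent fields $u=\phi_x$ and $v=\phi_t/b$ separately.

\subsection{The two tangent fields}

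\begin{lemma}\label{lem-v}
If $0\le\alpha\le\frac13$, then $\av{|v_t|^2+\alpha|v_x|^2}\ge1+\frac8{17}\alpha$.
\end{lemma}

\begin{proof}
Take $f=v$ and $\varepsilon=-1$. Since $v$ is a derivative in $t$, we have $a_0=0$. Lemma \ref{lem-key} gives $a_+-a_-\le2\sqrt r\le17r+\frac1{17}$, and so
\begin{align*}
\av{|v_t|^2+\alpha|v_x|^2}&\ge a_++(1+\alpha)a_-+4r\\
&=1+\frac\alpha2-\frac\alpha2(a_+-a_-)+\Bigl(3-\frac\alpha2\Bigr)r
\ \ge\ 1+\frac8{17}\alpha+(3-9\alpha)r .\qedhere
\end{align*}
\end{proof}

For $u$ we use, as in \cite[Lemma 4.3]{NW1}, that its odd modes in $x$ vanish on the circles $t=0$ and $t=\pi$.

\begin{lemma}\label{lem-u}
If $0<\theta\le1$, then $\av{|u_x|^2+3\theta^2|u_t|^2}\ge1+3\theta$.
\end{lemma}

\begin{proof}
Write $u=\sum_{m\ne0}u_m(t)e^{\mathrm imx}$ and $P=|u_1|^2+|u_{-1}|^2$. Since $\sum|u_m|^2=1$, the mean of $|u_x|^2+3\theta^2|u_t|^2$ over the circle at height $t$ is at least
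\[
F(t):=4-3P+3\theta^2\bigl(|u_1'|^2+|u_{-1}'|^2\bigr)\ge1 .
\]
Since $u\circ\tau=u$, the functions $u_{\pm1}$ are odd and $2\pi$-periodic, so they vanish at $0$ and $\pi$. Consider the four intervals of length $\theta\pi/2$ in $\R/2\pi\Z$ with an endpoint at $0$ or $\pi$. On each of them, Wirtinger's inequality for functions vanishing at one endpoint gives $\int|u_{\pm1}|^2\le\theta^2\int|u_{\pm1}'|^2$. So $F$ has mean at least $4$ on each. These intervals have disjoint interiors and fill a fraction $\theta$ of the circle. Hence the mean of $F$ is at least $4\theta+(1-\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-iso}]
Put $\theta=\beta/b$ and $\alpha=b^2(2-3\beta^2)$. Then $0<\theta\le1$. Also $0\le\alpha\le\frac13$, since either $\alpha=0$, or $b<\sqrt{2/3}$ and $\alpha=\frac13-3(b^2-\frac13)^2$. We have $\Delta_0\phi=u_x+v_t/b$ and $u_t=bv_x$. Integration by parts gives $\av{u_x\cdot v_t}=\av{u_t\cdot v_x}=b\av{|v_x|^2}$. Since $3\theta^2b^2+\alpha/b^2=2$, we obtain
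\begin{align*}
\frac2{\pi^2}\,\W(\phi)=b\av{|\Delta_0\phi|^2}
&=b\av{|u_x|^2+2|v_x|^2+b^{-2}|v_t|^2}\\
&=b\av{|u_x|^2+3\theta^2|u_t|^2}+\frac1b\av{|v_t|^2+\alpha|v_x|^2}.
\end{align*}
Now \eqref{eq-iso} follows from Lemmas \ref{lem-v} and \ref{lem-u}.
\end{proof}

\subsection{The uniform bound}

\begin{proof}[Proof of Theorem \ref{thm-flat}]
It suffices to show that the right side of \eqref{eq-iso} exceeds $4.292$. If $b\ge\sqrt{2/3}$, it equals $b+\frac1b+\sqrt6\ge2+\sqrt6>4.4$.

If $b<\sqrt{2/3}$, put $h=b-\frac12$. The right side then equals
\[
4b+\frac1b+\frac8{17}(2b-3b^3)=\frac{73}{17}-\frac2{17}h+\Bigl(\frac4b-\frac{24}{17}(1+b)\Bigr)h^2 .
\]
Since $b<\frac56$, the coefficient of $h^2$ exceeds $\frac{24}5-\frac{44}{17}>2$. Finally,
\[
\frac{73}{17}-\frac2{17}h+2h^2\ge\frac{73}{17}-\frac1{578}>4.292 .\qedhere
\]
\end{proof}

\begin{remark}
Theorems \ref{thm-conf} and \ref{thm-flat} contain Theorems 1.1 and 1.2 of \cite{NW1}. The intermediate bounds \cite[Theorems 3.2 and 4.1]{NW1} depend on $b$ and are better than ours for some values, for instance the first for small $b$ and the second at $b=1$.
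\end{remark}

\end{document}
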